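\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Pal}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Coordinate-extension degrees determine Tur\'an densities\\ of uniformly dense $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

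\begin{document}
\maketitle

\begin{abstract}
For $0\le t\le k-1$, let $\pi_t^{\ext}(F)$ be the supremum of the $t$th coordinate-extension degrees of the palettes that a $k$-graph $F$ does not admit. Yang showed that this number vanishes exactly when $F$ is $t$-layered. We prove that it always equals the Tur\'an density of $F$ in hosts that are uniformly dense with respect to all $(k-2)$-subsets and $t$ facets of an edge. In particular, palettes determine the cherry Tur\'an density of every $3$-graph, which settles the case left open by Lamaison.

We also determine how small a positive density can be. Among $k$-graphs with at most $M$ facets, the least positive value is $2^{-\Theta(M)}$ for $t=1$ and $2^{-2^{\Theta(M)}}$ for $2\le t\le k-1$.
\end{abstract}

\section{Introduction}

A $k$-graph is a hypergraph whose edges all have $k$ vertices. The Tur\'an problem asks how dense a large $k$-graph can be if it contains no copy of a given $k$-graph $F$. Erd\H{o}s and S\'os~\cite{ES} proposed a version in which the host must be dense on every large vertex set. For $3$-graphs this gives the vertex-set (or uniform) Tur\'an density. Reiher, R\"odl and Schacht~\cite{RRStet,RRScherry} introduced two stronger requirements, which give the vertex-pair and the cherry Tur\'an density, and in~\cite{RRSmantel} they studied such requirements in all uniformities.

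The standard lower bounds come from palettes, which go back to R\"odl~\cite{Rodl}. Reiher~\cite[Section~3]{Reiher} suggested a general connection between palettes and all three densities. Lamaison~\cite{Lam} proved that palettes determine the vertex-set and vertex-pair densities, and explained why his method does not reach the cherry density. The vertex-set theorem was extended to $k$-graphs by Lin, Sun, Wang and Zhou~\cite{LSWZ}, and it underlies the two recent solutions of the uniform tetrahedron problem~\cite{Bucic,Kielak}.

For the cherry density, the two sides are known to vanish together. Yang~\cite{Yang} characterized the vanishing of a whole hierarchy of palette parameters in every uniformity. Lin, Ma and Zhou~\cite{LMZ} proved that, for a $3$-graph, the cherry density and its palette version are each zero exactly when the graph is max-layered. They also showed that the vertex-pair and cherry densities take arbitrarily small positive values. Here we prove equality of the densities and the palette parameters throughout Yang's hierarchy, and we find the order of their least positive values.

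\subsection{Palettes, uniform density, and \texorpdfstring{$t$}{t}-layered graphs}

Unless stated otherwise, $k\ge3$ and $0\le t\le k-1$. The $(k-1)$-subsets of edges of $F$ are its \emph{facets}, and $\partial F$ is the set of facets. For an ordered $k$-set $e$, let $p_i(e)$ be $e$ without its $i$th vertex. If $\varphi$ is a function on facets, the \emph{vector} of $e$ is
\[
\varphi(e)=\bigl(\varphi(p_1(e)),\ldots,\varphi(p_k(e))\bigr).
\]
Throughout, $\F$ is a possibly infinite family of $k$-graphs, each having an edge.

\begin{definition}[\cite{LSWZ,Yang}]
A \emph{palette} $\Pal=(\C,\T)$ consists of a finite non-empty set $\C$ of colors and a set $\T\subseteq\C^k$ of admissible tuples. A $k$-graph $F$ \emph{admits} $\Pal$ if, for some vertex order and some $\varphi:\partial F\to\C$, all edges have their vectors in $\T$. We say that $\Pal$ \emph{avoids} $\F$ if no member of $\F$ admits it.

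The \emph{coordinate-extension degree} $\delta_t(\Pal)$ is the largest $d$ such that every assignment of colors to any $t$ coordinates has at least $d|\C|^{k-t}$ completions in $\T$. Put
\[
\pi_t^{\ext}(\F)=\sup\{\delta_t(\Pal):\Pal\text{ avoids }\F\}.
\]
\end{definition}

\begin{definition}\label{def:dense}
Let $\A$ be a family of subsets of $[k]$. An \emph{$\A$-cylinder} in $V^k$ is a set of the form $\{v:v|_A\in G_A\text{ for all }A\in\A\}$ with $G_A\subseteq V^A$. A set $R\subseteq V^k$ is \emph{$(d,\mu,\A)$-dense} if $|R\cap K|\ge d|K|-\mu|V|^k$ for every $\A$-cylinder $K$. For $I\subseteq[k]$, let
\[
\A_I=\tbinom{[k]}{k-2}\cup\{[k]\setminus\{i\}:i\in I\}.
\]
A $k$-graph is \emph{$(d,\mu,t)$-dense} if the set of all orderings of its edges is $(d,\mu,\A_I)$-dense for one, and hence for every, $I\in\binom{[k]}t$. Let $\pi_t^{\uni}(\F)$ be the supremum of all $d\in[0,1]$ such that, for every $\mu>0$, there are arbitrarily large $\F$-free $(d,\mu,t)$-dense $k$-graphs.
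\end{definition}

For $k=3$, the parameters $\pi_0^{\uni}$, $\pi_1^{\uni}$ and $\pi_2^{\uni}$ are the vertex-set, vertex-pair and cherry Tur\'an densities.

\begin{definition}[\cite{Yang}]
A $k$-graph $F$ is \emph{$t$-layered} if one can choose a vertex order, a labelling $\varphi:\partial F\to\N$, and a list of the distinct vectors of its edges with the following property. Each vector has $k-t$ \emph{head} coordinates whose entries occur nowhere else in that vector and in no earlier vector. The other $t$ coordinates are \emph{tails}.
\end{definition}

This property is unaffected by reversing the vertex order.

\subsection{Main results}

Our starting point is the main theorem of~\cite{Yang}.

\begin{theorem}[{Yang~\cite[Theorem~1.5]{Yang}}]\label{thm:yang}
We have $\pi_t^{\ext}(F)=0$ if and only if $F$ is $t$-layered. If $F$ is not $t$-layered, then $\pi_t^{\ext}(F)\ge(bq)^{-(k-t)q}$, where $b=(k-t)\binom kt$ and $q=1+t+\cdots+t^{|\partial F|}$.
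\end{theorem}

This concerns palettes only. Our first theorem identifies $\pi_t^{\ext}$ with a Tur\'an density, whatever its value.

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $0\le t\le k-1$, and every family $\F$ of $k$-graphs,
\[
\pi_t^{\uni}(\F)=\pi_t^{\ext}(\F).
\]
\end{theorem}

The case $t=0$ is the theorem of~\cite{Lam,LSWZ}, stated there with a non-partite form of the density condition. The case $(k,t)=(3,1)$, for a single $3$-graph, is in~\cite{Lam}. To our knowledge all other cases are new, including the cherry case $(k,t)=(3,2)$. Together with Theorem~\ref{thm:yang}, we obtain the following characterization.

\begin{corollary}
A $k$-graph $F$ satisfies $\pi_t^{\uni}(F)=0$ if and only if it is $t$-layered.
\end{corollary}

This was known for $t=0$~\cite{RRSzero} and for $k=3$~\cite{Lam,LMZ}.

We turn to the quantitative part of Theorem~\ref{thm:yang}. For large $M$, define
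\[
\gamma_{k,t}(M)=\min\{\pi_t^{\uni}(F):|\partial F|\le M,\ \pi_t^{\uni}(F)>0\}.
\]
For $t=0$ this is at least $k^{-k}$. Yang's bound is $M^{-O(M)}$ for $t=1$ and doubly exponentially small for $t\ge2$. The bound of~\cite{LMZ} for the cherry density is $3^{-|V(F)|!\,3^{2|E(F)|}}$. We improve the bound for $t=1$ and give matching constructions for every $t\ge1$.

\begin{theorem}\label{thm:gap}
For every $k\ge3$ there are $c,C>0$ such that, for all large $M$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $2^{-CM}\le\gamma_{k,1}(M)\le2^{-cM}$;
\item $2^{-2^{CM}}\le\gamma_{k,t}(M)\le2^{-2^{cM}}$ for $2\le t\le k-1$.
\end{enumerate}
\end{theorem}

Thus the double exponential in Theorem~\ref{thm:yang} cannot be removed. Theorem~\ref{thm:gap} also extends the non-jump theorem of~\cite{LMZ} to all $k\ge3$ and $t\ge1$, with the optimal type of decay.

\subsection{Organization and proof outline}

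Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:measurable} turns a sequence of dense $\F$-free hypergraphs into a measurable palette, whose degree condition holds almost everywhere. It uses Lamaison's sampling method and hypergraph limits.

The main difficulty is to make this palette finite. For $t\ge2$, a finite palette must also extend assignments that repeat a color, and these correspond to a null set in the limit. In Section~\ref{sec:finite} we represent each color by $k$ points, one per coordinate, each chosen very close to the previous one. Their joint law is absolutely continuous, so all degrees are preserved. A Ramsey-type lemma shows that one of the resulting palettes appears simultaneously on all edges of an arbitrarily large clique. This proves Theorem~\ref{thm:main}.

Sections~\ref{sec:one} and~\ref{sec:two} prove the two parts of Theorem~\ref{thm:gap}. The first uses words in a free group. The second uses short cycles in digraphs in which any two vertices have many common out-neighbors.

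\section{Preliminaries}\label{sec:prelim}

The easy half of Theorem~\ref{thm:main} comes from the usual random construction.

\begin{lemma}\label{lem:lower}
We have $\pi_t^{\uni}(\F)\ge\pi_t^{\ext}(\F)$.
\end{lemma}

\begin{proof}
Let $\Pal=(\C,\T)$ avoid $\F$. Color $\binom{[n]}{k-1}$ independently and uniformly from $\C$, and let $H$ consist of the $k$-sets whose vectors lie in $\T$. Then $H$ is $\F$-free. There are only $2^{O(n^{k-2})}$ cylinders in $[n]^{k-1}$ defined by conditions on $k-2$ coordinates. By Hoeffding's inequality, we may fix a coloring that is equidistributed on each of them, up to an error $o(n^{k-1})$.

Let $K$ be an $\A_{[t]}$-cylinder. Cut $[n]$ into $L$ almost equal intervals, and discard the at most $k^2n^k/L$ tuples with two entries in one interval. Split the rest of $K$ according to the intervals containing $v_1,\ldots,v_k$ and the colors of the facets omitting $v_1,\ldots,v_t$. Each of the boundedly many pieces $K_0$ is an $\A_{[t]}$-cylinder on which the order of the entries is constant.

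Reveal the color of the facet omitting $v_h$ for $h=t+1,\ldots,k$ in turn. Once $v_h$ is fixed, each condition imposed before step $h$ involves at most $k-2$ other entries, so the new color is equidistributed. Hence each assignment of the last $k-t$ colors occurs $|K_0|/|\C|^{k-t}+o(n^k)$ times. At least a $\delta_t(\Pal)$ proportion of these assignments give edges. So $H$ is $(\delta_t(\Pal),k^2/L+o(1),t)$-dense, and $L$ is arbitrary.
\end{proof}

Let $\Omega=[0,1)$. A \emph{measurable palette} is a Borel set $E\subseteq\Omega^k$. Let $\delta_t(E)$ be the largest $d$ such that, for every $I\in\binom{[k]}t$, almost every section of $E$ obtained by fixing the coordinates in $I$ has measure at least $d$. We say that $E$ \emph{avoids} $\F$ if, for each $F\in\F$ and each order on $V(F)$, the maps $x:\partial F\to\Omega$ with $x(e)\in E$ for all edges $e$ form a null set.

Given points $y=(y_i^c)_{i\in[k],\,c\in[s]}$ of $\Omega$, let $E[y]$ be the palette on $[s]$ in which $(c_1,\ldots,c_k)$ is admissible when $(y_1^{c_1},\ldots,y_k^{c_k})\in E$.

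\begin{lemma}\label{lem:sample}
Let $\eps,\beta>0$, and let $s$ be large in terms of $k,\eps,\beta$. Suppose that the random vectors $(y_1^c,\ldots,y_k^c)$, $c\in[s]$, are independent, and that each has an absolutely continuous law with uniform one-dimensional marginals. Then, for every measurable palette $E$, we have $\delta_t(E[y])\ge\delta_t(E)-\eps$ with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
Put $d=\delta_t(E)$. Fix $I\in\binom{[k]}t$ and colors $(c_i)_{i\in I}$, not necessarily distinct. Condition on the vectors with these indices. The point $(y_i^{c_i})_{i\in I}$ has an absolutely continuous law, so almost surely its section has measure at least $d$.

Let $Y$ be the proportion of completions that are admissible. All but a $k^2/s$ proportion of the completions use distinct colors outside $\{c_i:i\in I\}$, and each of those is admissible with conditional probability at least $d$. Thus $\mathbb EY\ge d-\eps/2$. Changing one of the remaining vectors changes $Y$ by at most $k/s$. McDiarmid's inequality gives $\mathbb P(Y<d-\eps)\le e^{-\eps^2s/(2k^2)}$. Take a union bound over the at most $2^ks^t$ choices of $I$ and $(c_i)$.
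\end{proof}

We use the Euclidean correspondence theorem of Elek and Szegedy~\cite{ElekSz}, together with their lifting lemma, in the following form. Let $V_n$ be finite sets of increasing size, and let $R_n\subseteq V_n^k$. Let $\mathbf V$ and $\mathbf R$ be their ultraproducts, and give each power of $\mathbf V$ its Loeb measure. Then there are symmetric measurable maps $\phi_j:\mathbf V^j\to\Omega$, $j\in[k]$, and a Borel function $W$ with values in $\{0,1\}$ such that the following holds. For $N\ge k$ and a random $v\in\mathbf V^N$, the variables
\[
\xi_B=\phi_{|B|}(v|_B)\qquad(B\subseteq[N],\ 1\le|B|\le k)
\]
are independent and uniform, and almost surely $\one_{\mathbf R}(v_1,\ldots,v_k)=W\bigl((\xi_B)_{\varnothing\ne B\subseteq[k]}\bigr)$.

\begin{lemma}\label{lem:limit}
This function $W$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $G\subseteq[N]^k$ consist of tuples with distinct entries. If a random map $[N]\to V_n$ sends $G$ into $R_n$ with probability $o(1)$, then $\prod_{g\in G}W\bigl((\xi_{g(B)})_B\bigr)=0$ almost surely.
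\item If $R_n$ is $(d,o(1),\A)$-dense, then almost surely
\[
\mathbb E\bigl[W\mid \xi_B:B\subseteq A\text{ for some }A\in\A\bigr]\ge d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The expectation of the product in (a) is the ultralimit of the given probabilities. For (b), take Borel sets $U_B\subseteq\Omega$ for the indicated sets $B$. Every Loeb measurable set differs from an ultraproduct of sets by a null set. So the event that $\xi_B\in U_B$ for all these $B$ is, up to a null set, an ultraproduct of $\A$-cylinders. Hence $W-d$ has non-negative integral over this event. Finite disjoint unions of such events approximate every event in the conditioning $\sigma$-algebra, and (b) follows.
\end{proof}

The last lemma of this section lets us raise the uniformity of a construction.

\begin{lemma}\label{lem:suspend}
Let $1\le t<k_0\le k$, and let $F$ be a $k_0$-graph. Let $\widehat F$ be obtained by adding one fixed set $Z$ of $k-k_0$ new vertices to every edge. Then $\pi_t^{\ext}(\widehat F)\le\pi_t^{\ext}(F)$. If $\widehat F$ is $t$-layered, then so is $F$.
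\end{lemma}

\begin{proof}
Projecting a palette $\Pal$ to its first $k_0$ coordinates does not decrease $\delta_t$. If $F$ admits the projection, then $\widehat F$ admits $\Pal$: place $Z$ last, and note that a facet omitting a vertex of $Z$ lies in only one edge. This proves the inequality.

Suppose that $\varphi$ witnesses that $\widehat F$ is $t$-layered. For $S\in\partial F$, let $\psi(S)$ record $\varphi(S\cup Z)$ and the positions of $Z$ in $S\cup Z$. List the edges $e$ of $F$ in the order of the vectors $\varphi(e\cup Z)$, breaking ties arbitrarily, and keep the first edge with each $\psi$-vector.

A kept edge $e$ has at least $k_0-t$ facets $S$ such that $S\cup Z$ is in a head coordinate of $e\cup Z$. For such an $S$, the label $\psi(S)$ occurs only once in $\psi(e)$. Suppose that $\psi(S)=\psi(S')$ for a facet $S'$ of an earlier kept edge $f$. Then $\varphi(e\cup Z)=\varphi(f\cup Z)$, and $S\cup Z$ and $S'\cup Z$ occupy the same coordinate. The second component of $\psi$ now shows that $Z$ has the same positions in $e\cup Z$ and in $f\cup Z$. Thus $\psi(e)=\psi(f)$, a contradiction. Hence any $k_0-t$ of these facets can serve as heads.
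\end{proof}

\section{From hypergraphs to a measurable palette}\label{sec:measurable}

\begin{proposition}\label{prop:measurable}
If $0<d<\pi_t^{\uni}(\F)$, then some measurable palette $E$ with $\delta_t(E)\ge d$ avoids $\F$.
\end{proposition}

Fix such a $d$. An \emph{$N$-system} consists of a finite color set $\C$ and a set $\T_e\subseteq\C^k$ for each $e\in\binom{[N]}k$. It is a reduced hypergraph in the sense of~\cite{Reiher}. The system \emph{avoids} $\F$ if no copy of a member of $\F$ inside $[N]$ has a facet coloring $\varphi$ with $\varphi(e)\in\T_e$ for all its edges.

\begin{lemma}\label{lem:system}
For all $N\ge k$ and $\eta>0$, there is an $N$-system that avoids $\F$ and satisfies $\delta_t(\C,\T_e)\ge d-\eta$ for every $e$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:limit} to a sequence of $\F$-free $(d,o(1),t)$-dense $k$-graphs of increasing order. Write $W=W(\zeta,x,\theta)$, where $\zeta$ collects the variables $\xi_B$ with $|B|\le k-2$, where $x_i=\xi_{[k]\setminus\{i\}}$, and where $\theta=\xi_{[k]}$. Let
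\[
E_\zeta=\Bigl\{x\in\Omega^k:\int W(\zeta,x,\theta)\,d\theta>0\Bigr\}.
\]
Part (b), applied to each $\A_I$, gives $\delta_t(E_\zeta)\ge d$ for almost every $\zeta$.

Choose independent uniform points $\xi_B$ for $B\subseteq[N]$ with $1\le|B|\le k-2$, and $x_S^c$ for $S\in\binom{[N]}{k-1}$ and $c\in[s]$. Let $\zeta(e)$ collect the points $\xi_B$ with $B\subseteq e$. Put $\C=[s]$ and
\[
\T_e=\bigl\{(c_1,\ldots,c_k):(x_{p_1(e)}^{c_1},\ldots,x_{p_k(e)}^{c_k})\in E_{\zeta(e)}\bigr\}.
\]
For large $s$, Lemma~\ref{lem:sample} shows that all the degree conditions hold with probability at least $1/2$.

Now fix a copy of some $F\in\F$ in $[N]$ and a facet coloring $\varphi$. Every homomorphism from $F$ to one of our hosts is non-injective, so part (a) applies. Different edges have different variables $\theta$. Integrating these out shows that, with probability one, some edge has $\varphi(e)\notin\T_e$. There are finitely many copies and colorings, so the system almost surely avoids $\F$.
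\end{proof}

The next two lemmas follow Lamaison's method~\cite{Lam}, which was carried over to $k$-graphs in~\cite{LSWZ}. We apply it to a second moment.

\begin{lemma}\label{lem:select}
For every $m\ge k$, the following holds when $N$ is large. For $S\in\binom{[N]}{k-1}$, let $V_S$ be a finite non-empty set. For $e\in\binom{[N]}k$ and $i\in[k]$, let $B_{e,i}\subseteq V_{p_i(e)}$ have density at most $1/(2k)$. Then there are an $m$-set $U\subseteq[N]$ and points $x_S\in V_S$ such that $x_{p_i(e)}\notin B_{e,i}$ for all $e\in\binom Uk$ and $i\in[k]$.
\end{lemma}

\begin{proof}
Otherwise every $m$-set $U$ contains a $(k-1)$-set $S$ such that $V_S$ is covered by the sets $B_{e,i}$ with $e\subseteq U$ and $p_i(e)=S$. Color $U$ by the positions of one such $S$. Ramsey's theorem gives a homogeneous set of size $2mk+k-1$. In it, choose $S$ with $2m$ elements in each of its $k$ gaps.

Each of these $2mk$ elements determines one bad subset of $V_S$. By averaging, some $x\in V_S$ lies in at most $m$ of these subsets. Each gap therefore has at least $m$ elements whose bad sets miss $x$. Using such elements, extend $S$ to an $m$-set in which $S$ has the homogeneous positions. The bad sets from this $m$-set do not cover $x$, a contradiction.
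\end{proof}

\begin{lemma}\label{lem:almost}
For every $\eta\in(0,1)$, there is a palette with at least $1/\eta$ colors that avoids $\F$ and whose set of admissible tuples is $(d,2\eta,\{I\})$-dense for every $I\in\binom{[k]}t$.
\end{lemma}

\begin{proof}
Take a system from Lemma~\ref{lem:system} with $N$ large. For $a\in\C^I$, let $\Delta_{e,I}(a)\ge d-\eta$ be the proportion of completions of $a$ that lie in $\T_e$. For $b,b'\in\C^{[k]\setminus I}$, put
\[
\Psi_{e,I}(a,b,b')=\bigl(\one_{\T_e}(a,b)-\Delta_{e,I}(a)\bigr)\bigl(\one_{\T_e}(a,b')-\Delta_{e,I}(a)\bigr).
\]
This function takes values in $[-1,1]$ and has mean zero. It has at most $2k$ variables, each belonging to a position in $[k]$.

Let $R=\lceil4k^2/\eta^2\rceil$, and let $r$ be large in terms of $k$ and $\eta$. In round $\rho=1,\ldots,R$, we shrink the index set and choose a block $T_S^\rho\in\C^r$ for every remaining $(k-1)$-set $S$. Let $\lambda$ be an injection from the variables of $\Psi_{e,I}$ to $[R]$. Define $M_\rho(e,I,\lambda)$ as the following average of $\Psi_{e,I}$. A variable $u$ in position $i$ ranges over the entries of $T_{p_i(e)}^{\lambda(u)}$ if $\lambda(u)\le\rho$, and over $\C$ otherwise. Thus $M_0=0$.

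In round $\rho$, at most one variable changes its range. If it has position $i$, then $M_\rho-M_{\rho-1}$ is the deviation of an empirical mean over $T_{p_i(e)}^\rho$. The function being averaged is bounded by $1$ and determined by earlier rounds. Let $B_{e,i}\subseteq\C^r$ consist of the blocks for which some such deviation exceeds $\eta^2/(4k)$ in absolute value. There are at most $2^kR^{2k}$ pairs $(I,\lambda)$. By Chebyshev's inequality, $B_{e,i}$ has density at most $1/(2k)$ for large $r$. Lemma~\ref{lem:select} supplies the blocks for this round.

If $N$ is large enough, the final index set is as large as we wish, and $|M_R(e,I,\lambda)|\le\eta^2/2$ for all remaining $e$ and all $I,\lambda$. Put $s=Rr$. Concatenate the blocks of $S$ into a map $f_S:[s]\to\C$, and set
\[
Q_e=\bigl\{c\in[s]^k:(f_{p_1(e)}(c_1),\ldots,f_{p_k(e)}(c_k))\in\T_e\bigr\}.
\]
At most a $2k^2/R\le\eta^2/2$ proportion of all maps from the variables to $[R]$ are non-injective. So the average of $\Psi_{e,I}$ over the concatenated blocks is at most $\eta^2$. This average is the mean square difference, over $c\in[s]^I$, between the proportion of completions of $c$ in $Q_e$ and the corresponding value of $\Delta_{e,I}$. By Cauchy--Schwarz, $Q_e$ is $(d,2\eta,\{I\})$-dense.

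For any $m$, Ramsey's theorem now gives $m$ indices on which all $Q_e$ equal one set $Q$. No member of $\F$ with at most $m$ vertices admits $([s],Q)$, since composing its coloring with the maps $f_S$ would contradict the choice of the system. As $s$ does not depend on $m$, one set $Q$ occurs for infinitely many $m$. The palette $([s],Q)$ then avoids $\F$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:measurable}]
Apply Lemma~\ref{lem:limit} to the tuple sets given by Lemma~\ref{lem:almost}, along a sequence with $\eta\to0$ and increasing numbers of colors. Let $w(x_1,\ldots,x_k)$ be obtained from $W$ by putting $\xi_{\{i\}}=x_i$ and integrating out all $\xi_B$ with $|B|\ge2$. Let $E=\{w>0\}$. Since $\one_E\ge w$, part (b) with $\A=\{I\}$ gives $\delta_t(E)\ge d$.

Fix an ordered $F\in\F$, and let $G$ be the set of tuples $(p_1(e),\ldots,p_k(e))$ on the ground set $\partial F$. None of our palettes receives a map from $G$, so part (a) applies. Two edges share at most one facet. Hence each variable $\xi_B$ with $|B|\ge2$ occurs in at most one factor of the product in (a). Integrating these variables out gives $\prod_e w(x(e))=0$ for almost every $x:\partial F\to\Omega$. Thus $E$ avoids $\F$.
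\end{proof}

\section{From a measurable palette to a finite palette}\label{sec:finite}

Let $X=\Omega^s$. For $y\in X$, let $C_n(y)$ be the dyadic cube of side $2^{-n}$ containing $y$. For $j\ge1$ and a bounded Borel function $f\ge0$ on $X^{j+1}$, define functions on $X^j$ by
\[
D_nf(y_1,\ldots,y_j)=2^{ns}\int_{C_n(y_j)}f(y_1,\ldots,y_j,y)\,dy,
\qquad Df=\limsup_{n\to\infty}D_nf.
\]
The operator $D$ is monotone and subadditive. For a Borel set $A\subseteq X^k$, the function $D^{k-1}\one_A$ on $X$ measures the presence of $A$ close to the diagonal.

An \emph{$m$-clique} in $A$ is a map $x:\binom{[m]}{k-1}\to X$ such that $x(e)\in A$ for every $e\in\binom{[m]}k$. The proof of the next lemma treats the link of the first vertex and then recurses, as in the Erd\H{o}s--Rado proof of Ramsey's theorem~\cite{ER}.

\begin{lemma}[Near-diagonal lemma]\label{lem:diagonal}
Let $k\ge1$ and $m\ge k-1$. Let $A\subseteq X^k$ and $Z\subseteq X$ be Borel sets with $\int_ZD^{k-1}\one_A>0$. Then the $m$-cliques in $A$ with all values in $Z$ form a set of positive measure.
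\end{lemma}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $m$. If $k=1$, the only value is $x(\varnothing)$, and any point of $A\cap Z$ will do. If $m=k-1$, there are no edges, and $Z$ has positive measure. Assume that $m\ge k\ge2$.

Let $Y$ be the set of points $y\in Z$ at which $Z$ has dyadic density one and $D^{k-1}\one_A(y)>0$. By the Lebesgue density theorem, $Y$ has positive measure. For $y\in Y$, consider the section $A_y=\{z\in X^{k-1}:(y,z)\in A\}$. We have
\[
0<D^{k-1}\one_A(y)=\limsup_{n\to\infty}2^{ns}\int_{C_n(y)}D^{k-2}\one_{A_y}.
\]
The integrand is at most $1$ and $Z$ has density one at $y$, so $\int_ZD^{k-2}\one_{A_y}>0$. By induction on $k$, the maps $u:\binom{\{2,\ldots,m\}}{k-2}\to Z$ that are cliques in $A_y$ form a set of positive measure.

By Fubini's theorem, there is a set of maps $u$ of positive measure for which
\[
Z_u=\{y\in Y:u\text{ is a clique in }A_y\}
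\]
has positive measure. For each such $u$, we have $\int_{Z_u}D^{k-1}\one_A>0$. By induction on $m$, the cliques $x$ in $A$ on $\{2,\ldots,m\}$ with values in $Z_u$ form a set of positive measure.

Extend such an $x$ by $x(\{1\}\cup T)=u(T)$. If $e=\{1\}\cup e'$, then $p_1(e)=e'$ and $p_{i+1}(e)=\{1\}\cup p_i(e')$. Therefore
\[
x(e)=\bigl(x(e'),u(p_1(e')),\ldots,u(p_{k-1}(e'))\bigr),
\]
which lies in $A$ because $x(e')\in Z_u$. The extension is thus an $m$-clique. By Fubini's theorem again, these extensions form a set of positive measure.
\end{proof}

\begin{proposition}\label{prop:finite}
If a measurable palette $E$ avoids $\F$ and $\eps>0$, then some finite palette $\Pal$ with $\delta_t(\Pal)\ge\delta_t(E)-\eps$ avoids $\F$.
\end{proposition}

\begin{proof}
Take $s$ from Lemma~\ref{lem:sample} with $\beta=1/2$. A point $y=(y_1,\ldots,y_k)\in X^k$, with $y_i=(y_i^c)_{c\in[s]}$, determines the palette $E[y]$. Let
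\[
A=\{y\in X^k:\delta_t(E[y])\ge\delta_t(E)-\eps\}.
\]
Fix any $n_1,\ldots,n_{k-1}$. Choose $y_1$ uniformly in $X$, and then $y_{i+1}$ uniformly in $C_{n_i}(y_i)$ for $i=1,\ldots,k-1$. Dyadic cubes are products, so the vectors $(y_1^c,\ldots,y_k^c)$, $c\in[s]$, are independent. Each has uniform marginals and a density bounded by $2^{n_1+\cdots+n_{k-1}}$. Lemma~\ref{lem:sample} gives
\[
\int_XD_{n_1}\cdots D_{n_{k-1}}\one_A=\mathbb P(y\in A)\ge\frac12.
\]
Applying the reverse Fatou lemma $k-1$ times, we obtain
\[
\int_XD^{k-1}\one_A\ge\limsup_{n_1\to\infty}\cdots\limsup_{n_{k-1}\to\infty}\int_XD_{n_1}\cdots D_{n_{k-1}}\one_A\ge\frac12.
\]
The set $A$ is a finite union of sets $A_\Pal=\{y:E[y]=\Pal\}$, each with $\delta_t(\Pal)\ge\delta_t(E)-\eps$. By subadditivity, one of them satisfies $\int_XD^{k-1}\one_{A_\Pal}>0$.

Suppose that some $F\in\F$ admits this $\Pal$, with ordered vertex set $[m]$ and coloring $\varphi$. By Lemma~\ref{lem:diagonal}, the $m$-cliques $x$ in $A_\Pal$ form a set of positive measure. For $S\in\partial F$, let $x'(S)\in\Omega$ be coordinate $\varphi(S)$ of $x(S)$. For every edge $e$, the tuple $\varphi(e)$ is admissible in $\Pal=E[x(e)]$, which means that $x'(e)\in E$. The map $x\mapsto x'$ is a coordinate projection. Hence the maps $\partial F\to\Omega$ sending all edges into $E$ form a set of positive measure, a contradiction.
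\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives one inequality. If $0<d<\pi_t^{\uni}(\F)$, then Propositions~\ref{prop:measurable} and~\ref{prop:finite} give $\pi_t^{\ext}(\F)\ge d-\eps$ for every $\eps>0$. This gives the other.
\end{proof}

\section{The least positive density for \texorpdfstring{$t=1$}{t=1}}\label{sec:one}

By Theorems~\ref{thm:yang} and~\ref{thm:main}, $\gamma_{k,t}(M)$ is the minimum of $\pi_t^{\ext}(F)$ over the $k$-graphs $F$ with $|\partial F|\le M$ that are not $t$-layered. We use this description from now on, and we write unions of vertices and vertex sets by juxtaposition.

Let $\Phi$ be the free group on $s_1,\ldots,s_k$. A \emph{potential} on an ordered $k$-graph $F$ is a map $g:\partial F\to\Phi$ such that
\[
g(p_j(e))=g(p_i(e))\,s_i^{-1}s_j\qquad\text{for all edges $e$ and all }i,j\in[k].
\]

\begin{lemma}\label{lem:potential}
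A $k$-graph is $1$-layered if and only if it has a potential under some vertex order.
\end{lemma}

\begin{proof}
Given a $1$-layering, process its vectors in order. Give the tail label any value in $\Phi$ if it has none yet. The head labels are new, so their values can be defined by the required identity.

Conversely, under a potential every vector has the form $(hs_1,\ldots,hs_k)$ with $h\in\Phi$. Take two copies of $\Phi$, called centers and labels, and join the center $h$ to the labels $hs_1,\ldots,hs_k$. This graph is a forest, since a cycle would give a non-empty reduced word equal to the identity. Root each component at a label, and list the vectors by the depths of their centers. Taking the parent of each center as its tail gives a $1$-layering.
\end{proof}

The lower bound uses Margulis's construction of Cayley graphs of large girth~\cite{Margulis}.

\begin{lemma}\label{lem:girth}
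If $F$ is not $1$-layered and $|\partial F|\le M$, then $\pi_1^{\ext}(F)\ge2^{-CM}$, where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Identify $\Phi$ with a free subgroup of rank $k$ in $\mathrm{SL}_2(\mathbb Z)$. There is an integer $K=K(k)$ such that every word of length at most $2M$ has entries of absolute value at most $K^M$. Put $q=K^M+2$. Such a word is trivial in $G=\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ only if it is trivial in $\Phi$. The palette on $G$ with admissible tuples $(hs_1,\ldots,hs_k)$, $h\in G$, has $\delta_1=|G|^{-(k-1)}\ge q^{-4k}$.

Suppose that $F$ admits this palette. Form a graph on $\partial F$ by joining $p_i(e)$ to $p_j(e)$, and give this step the word $s_i^{-1}s_j$. The word of every cycle is trivial in $G$ and has length at most $2M$, so it is trivial in $\Phi$. Hence $F$ has a potential, contrary to Lemma~\ref{lem:potential}.
\end{proof}

For the construction we take $k=3$. Two lemmas control the vertex order.

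\begin{lemma}\label{lem:gap}
Suppose that an ordered $3$-graph has a potential $g$, that $x\prec y\prec z$, and that $xyb$, $yzb$, $xyb'$ and $yzb'$ are edges. Then none of $x,y,z$ lies between $b$ and $b'$.
\end{lemma}

\begin{proof}
Compute $g(xy)^{-1}g(yz)$ by passing through the facet $yb$. As $b$ runs through the four gaps of $x,y,z$ from left to right, the result is
\[
s_1^{-1}s_2s_3^{-1}s_1,\qquad s_2^{-1}s_1s_3^{-1}s_1,\qquad s_3^{-1}s_1s_3^{-1}s_2,\qquad s_3^{-1}s_1s_2^{-1}s_3.
\]
These reduced words are distinct, so $b$ and $b'$ lie in the same gap.
\end{proof}

The second lemma is an instance of the ordering argument of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

\begin{lemma}\label{lem:ordering}
There is a $10$-graph $L$ on some set $[n]$, any two of whose edges share at most one vertex, such that every linear order on $[n]$ agrees with the natural order or its reverse on some edge.
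\end{lemma}

\begin{proof}
Greedily choose $\Omega(n^2)$ subsets of size $82$ that pairwise share at most one vertex, and pick a random $10$-subset of each. For a fixed order, the Erd\H{o}s--Szekeres theorem shows that each pick is monotone with probability at least $1/\binom{82}{10}$. All picks fail with probability $e^{-\Omega(n^2)}$, which is less than $1/n!$ for large $n$.
\end{proof}

\begin{proposition}\label{prop:one}
For every $j\ge1$, there is a $3$-graph $F$ with $O(j)$ edges that is not $1$-layered and satisfies $\pi_1^{\ext}(F)\le2^{-j}$.
\end{proposition}

\begin{proof}
Put $m=j+1$. Take two tight paths, whose edges are the consecutive triples of
\[
a_0b_0a_1b_1\cdots a_mb_m\qquad\text{and}\qquad a_0b_0a_1'b_1'\cdots a_{m-1}'b_{m-1}'a_mb_m.
\]
Add six vertices $x,y,z,x',y',z'$. Add the edges $axy$ and $ayz$ for every $a$-vertex $a$, and the edges $x'y'b$ and $y'z'b$ for every $b$-vertex $b$. Call this $3$-graph $G$. To obtain $F$, attach a copy of $G$ to each edge of $L$, identifying
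\[
a_1',\ a_0,\ a_1,\ x,\ y,\ z,\ x',\ y',\ z',\ b_0
\]
with the vertices of that edge in increasing order. All other vertices are new. Different copies share no facet, and $F$ has $O(j)$ edges.

\emph{The graph $F$ is not $1$-layered.} Suppose that it has a potential $g$ under some order. After reversing the order if necessary, the ten listed vertices increase in some copy of $G$. By Lemma~\ref{lem:gap}, all $a$-vertices of this copy precede $x$, and all its $b$-vertices follow $z'$.

Let $\ell=s_2^{-1}s_1$ and $r=s_3^{-1}s_2$. They freely generate a subgroup, since $\{\ell,r,s_2\}$ is a basis of $\Phi$. Follow either path through its facets of the form $ab$. Replacing an $a$-vertex by the next one multiplies $g$ by $\ell$ if the new vertex is larger, and by $\ell^{-1}$ otherwise. Replacing a $b$-vertex similarly multiplies $g$ by $r$ or $r^{-1}$. Both paths therefore express $g(a_0b_0)^{-1}g(a_mb_m)$ as an alternating, hence reduced, word in $\ell^{\pm1}$ and $r^{\pm1}$. One word starts with $\ell$ and the other with $\ell^{-1}$, a contradiction.

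\emph{The graph $F$ admits every palette $\Pal=(\C,\T)$ with $\delta=\delta_1(\Pal)>2^{-j}$.} An $s_i^{-1}s_h$-step goes from the color in coordinate $i$ of an admissible triple to the color in coordinate $h$. From any color, each type of step can reach at least $\delta|\C|$ colors. Fix a default step for each color and each type.

Starting from a fixed color, follow each of the $2^j$ words $\ell^{\pm1}r\cdots\ell^{\pm1}r$ with $j$ blocks, using default steps except at the last letter. Each word reaches at least $\delta|\C|$ colors, so two words reach a common color. The two walks coincide until their words first differ. Delete this common initial part, and append the same blocks $\ell r$ to both walks until each has $m$ blocks. We obtain two walks with common ends, one starting with $\ell$, the other with $\ell^{-1}$, and both ending with $\ell r$.

Assign these walks to the first and second path of $G$, respectively. Order the $b$-vertices increasingly along both paths. Order consecutive $a$-vertices as the signs of $\ell$ prescribe. These constraints orient a cycle in which $a_m$ is a sink, so they extend to a linear order, and $a_1'\prec a_0\prec a_1$. Place $x,y,z,x',y',z'$ after the $a$-vertices and before the $b$-vertices.

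Color the facets $ab$ by the walks. The third facet of each path edge lies in no other edge, and we color it to complete an admissible triple. Give all edges $axy$ one admissible vector, and extend the resulting common color of the facets $ay$ to one admissible vector for all edges $ayz$. Treat the edges at $x',y',z'$ in the same way. The orders on the copies of $G$ agree with the natural order on $V(L)$, so they extend to one order on $V(F)$. Thus $F$ admits $\Pal$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:gap}(i)]
The lower bound is Lemma~\ref{lem:girth}. Proposition~\ref{prop:one} and Lemma~\ref{lem:suspend} give a $k$-graph with $O(j)$ facets that is not $1$-layered and has $\pi_1^{\ext}\le2^{-j}$. Take $j$ to be a small constant multiple of $M$.
\end{proof}

\section{The least positive density for \texorpdfstring{$t\ge2$}{t>=2}}\label{sec:two}

We first treat $t=k-1$. Call a set of vectors in $\N^k$ \emph{max-layered} if each has a unique maximum entry and any two with the same maximum are equal. A \emph{max-layering} of $F$ is a vertex order with a labelling $\varphi:\partial F\to\N$ whose set of vectors is max-layered. By~\cite[Proposition~1.6(iii)]{Yang}, $F$ is $(k-1)$-layered if and only if it has a max-layering. The \emph{head} of an edge is its facet of largest label.

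We begin with a gadget that forces two facets to have equal labels, in the spirit of the signal senders of Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. Let $|A|=k-2$, and let $b,b'\notin A$ be distinct. The \emph{sender} $\Gamma(A,b,b')$ has two further disjoint vertex sets $D_1,D_2$, of a large size depending only on $k$. For $\nu\in\{1,2\}$, it has the edges
\[
Ty\quad\Bigl(T\in\tbinom{A\cup D_\nu}{k-1},\ y\in\{b,b'\}\Bigr)
\qquad\text{and}\qquad
Ty\quad\Bigl(T\in\tbinom{D_\nu}{k-1},\ y\in D_{3-\nu}\Bigr).
\]
Its \emph{terminals} $Ab$ and $Ab'$ are its only facets that miss $D_1\cup D_2$.

\begin{lemma}\label{lem:sender}
\begin{enumerate}[label=\textup{(\roman*)}]
\item In every max-layering of $\Gamma(A,b,b')$, we have $\varphi(Ab)=\varphi(Ab')$, and no vertex of $A$ lies between $b$ and $b'$.
\item Order the sender with $D_1$ first, $D_2$ last, and no vertex of $A$ between $b$ and $b'$. If $\delta_{k-1}(\Pal)>0$, then any common color of the terminals extends to a coloring with all vectors admissible in $\Pal$.
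\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), give the common color to every facet that contains $b$ or $b'$ or meets both $D_1$ and $D_2$. Each edge $Ty$ has just one uncolored facet, namely $T$. This facet has the same coordinate in all edges containing it, so one completion serves them all.

For (i), first shrink $D_1$ and $D_2$ so that each lies in one gap of $Abb'$ and one entirely precedes the other. Fix $d_\nu\in D_\nu$. By Ramsey's theorem, there are $k$-sets $D_\nu^*\subseteq D_\nu$ such that, for each $Y\subseteq Abb'd_{3-\nu}$, all edges $YT$ with $T\subseteq D_\nu^*$ have their heads in the same coordinate. We claim that
\begin{equation}\label{eq:head}
\text{if $|T|\ge2$, then the head of such an edge $YT$ contains $T$.}
\end{equation}
Suppose that these heads omit the $i$th vertex of $T$. By symmetry, assume that $i<|T|$. In a subset of $D_\nu^*$ of size $|T|+1$, let $u,v,w$ be the vertices in places $i,i+1,i+2$. Let $O$ consist of its other vertices together with $Y$. The edges $Ouv$, $Ouw$, $Ovw$ have heads $Ov$, $Ow$, $Ow$. The last two edges therefore have the same vector, and $w$ has the same position in both. Hence $\varphi(Ou)=\varphi(Ov)$, although $Ov$ is the unique maximum in $Ouv$. This proves~\eqref{eq:head}.

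For $T\in\binom{D_\nu^*}{k-1}$, the edges $Tb$, $Tb'$ and $Td_{3-\nu}$ all have head $T$, and hence the same vector. So $b$, $b'$ and $d_{3-\nu}$ lie on the same side of $D_\nu^*$. As this holds for both $\nu$, the vertices $b,b'$ lie between $D_1^*$ and $D_2^*$.

Consider the edges $JTb$ and $JTb'$, where $J\subseteq A$ and $T\subseteq D_\nu^*$. Call them \emph{matched} if they have the same vector and replacing $b$ by $b'$ preserves the label of each facet. We show by induction on $|J|$ that they are matched whenever $|T|\ge2$. The facet $JT$ is common to both. For $a\in J$ and $d\in D_\nu^*\setminus T$, the facets omitting $a$ also lie in the edges obtained by replacing $a$ with $d$. They have equal labels by induction. By~\eqref{eq:head}, the two edges now have the same maximum, and so the same vector. Each vertex of $T$ has the same position in both edges, so the facets omitting it have equal labels too.

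Next consider $Adb$ and $Adb'$ with $d\in D_\nu^*$. As above, corresponding facets containing $d$ have equal labels. Assume without loss of generality that $\varphi(Ab)\ge\varphi(Ab')$. The coordinate of $Ab$ in $Adb$ differs for $\nu=1$ and $\nu=2$, so we can choose $\nu$ such that $Ab$ is not the head. Then the two edges have the same maximum, attained on a facet containing $d$, and hence the same vector. Since $d$ has the same position in both, $\varphi(Ab)=\varphi(Ab')$. These edges are thus matched as well.

Finally, let $a\in A$. We have found a matched pair $aTb$, $aTb'$ whose heads contain $T$; for $k=3$ it is the pair just considered. Either both heads omit $a$, or both equal $aT$. The heads have the same coordinate, so in both cases $b$ and $b'$ lie on the same side of $a$.
\end{proof}

A \emph{homomorphism} of palettes is a map of colors that preserves admissible tuples. Call a palette \emph{layerable} if some map from its colors to $\N$ sends its admissible tuples to a max-layered set.

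\begin{lemma}\label{lem:realize}
Let $\Ss$ be a palette with $m\ge1$ admissible tuples, in which every color is used. There is a $k$-graph $F$ with $O_k(m)$ edges such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $F$ has a max-layering, then $\Ss$ is layerable;
\item $F$ admits every palette $\Pal$ with $\delta_{k-1}(\Pal)>0$ that receives a homomorphism from $\Ss$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the following disjoint sets of vertices: an edge $e_\tau=\{v_{\tau,1},\ldots,v_{\tau,k}\}$ for each admissible tuple $\tau$; a set $W_c=\{w_{c,1},\ldots,w_{c,k-1}\}$ for each color $c$; \emph{guards} $g_1,\ldots,g_{2k-1}$; and a set $Z$ of size $k-3$. In the \emph{intended order}, the guards increase, and the vertices $v_{\tau,i}$ come immediately after $g_{2i-1}$. The sets $W_c$ follow, each in increasing order, and then $Z$. Add the following senders, each with its own new sets $D_1,D_2$.
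\begin{enumerate}[label=(\arabic*)]
\item $\Gamma(Zg,b,b')$ for all distinct guards $g,b,b'$ such that $b,b'$ lie on the same side of $g$ in the intended order.
\item $\Gamma(Zg_{2h},g_{2i-1},v_{\tau,i})$ for all $\tau$, $i\in[k]$ and $h\in[k-1]$.
\item For each $\tau$ and $i\in[k]$, let $c$ be the $i$th entry of $\tau$, and list $e_\tau\setminus\{v_{\tau,i}\}$ in the intended order as $u_1,\ldots,u_{k-1}$. Put $S_h=\{u_1,\ldots,u_h,w_{c,h+1},\ldots,w_{c,k-1}\}$. For each $h\in[k-1]$, add a sender with terminals $S_{h-1}$ and $S_h$.
\end{enumerate}
The resulting $k$-graph $F$ has $O_k(m)$ edges.

In a max-layering of $F$, the senders (1) force the guards to be monotone. After reversal, we may assume that they increase. The senders (2) then give $v_{\tau,i}\prec g_{2i}\prec v_{\tau,i+1}$. By (3), the vector of $e_\tau$ is the image of $\tau$ under $c\mapsto\varphi(W_c)$. This proves (i).

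For (ii), let $f$ be a homomorphism from $\Ss$ to $\Pal$. Use the intended order, with all sets $D_1$ placed first and all sets $D_2$ last. Give the color $f(c)$ to all sets $S_h$ in a chain belonging to $c$. The terminals in (1) and (2) contain guards, so they are different from these sets; give them all one arbitrary color. Each $e_\tau$ now has an admissible vector. Lemma~\ref{lem:sender}(ii) colors the senders, which share no facets other than terminals.
\end{proof}

We next construct a palette $\Ss_j$. For each $i\in\mathbb Z_{2j}$, it has the distinct colors $x_i,u_i,v_i$, $\alpha(x_i),\alpha(u_i),\beta(x_i),\beta(v_i)$ and $o_{i,1},\ldots,o_{i,8}$. Put
\[
(m_{i,1},\ldots,m_{i,8})=\bigl(\alpha(x_i),\alpha(u_i),\beta(x_i),\beta(v_i),\alpha(u_i),\alpha(x_i),\beta(v_i),\beta(x_i)\bigr).
\]
For each $i$, the admissible tuples are:
\begin{enumerate}[label=(S\arabic*)]
\item $(\alpha(c),c,\ldots,c)$ for $c\in\{x_i,u_i\}$, and $(c,\ldots,c,\beta(c))$ for $c\in\{x_i,v_i\}$;
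\item $(\beta(v_i),x_{i+1},\alpha(u_i),\ldots,\alpha(u_i))$;
\item for each $h\in\mathbb Z_8$, the tuple with $m_{i,h}$ in coordinates $2,\ldots,k-1$ and with $o_{i,h},o_{i,h+1}$ in the two outer coordinates, the one with odd second index coming first.
\end{enumerate}
The octagon (S3) expresses the alternative ``$x_i=u_i$ or $x_i=v_i$''.

\begin{lemma}\label{lem:notlayerable}
The palette $\Ss_j$ is not layerable.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ is a suitable labelling. A label can be the maximum of only one vector. Since $k-1\ge2$, the tuples (S1) show that each $\alpha$-label is a maximum in coordinate $1$ and each $\beta$-label is a maximum in coordinate $k$. These labels are therefore never maxima in other coordinates, and no $\alpha$-label equals a $\beta$-label. The maximum in (S2) must be $\lambda(x_{i+1})$, so it exceeds both $\lambda(\alpha(u_i))$ and $\lambda(\beta(v_i))$.

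In each tuple (S3), the maximum is in an outer coordinate. Choose $h$ with $\lambda(o_{i,h})$ largest. This label is the maximum of both tuples containing $o_{i,h}$, so $\lambda(m_{i,h-1})=\lambda(m_{i,h})$. Inspecting consecutive terms of the cyclic sequence gives
\[
\lambda(\alpha(x_i))=\lambda(\alpha(u_i))\qquad\text{or}\qquad\lambda(\beta(x_i))=\lambda(\beta(v_i)).
\]
In both cases $\lambda(x_{i+1})>\lambda(x_i)$. This cannot hold for all $i\in\mathbb Z_{2j}$.
\end{proof}

The next proof takes a power of a digraph to pass from pairs to larger sets, a device also used in~\cite{AHLNVW}.

\begin{lemma}\label{lem:maps}
Every palette $\Pal=(\C,\T)$ with $\delta=\delta_{k-1}(\Pal)>2^{-2^j}$ receives a homomorphism from $\Ss_j$.
\end{lemma}

\begin{proof}
For each $c\in\C$, fix colors $\alpha(c)$ and $\beta(c)$ that make the two tuples in (S1) admissible. Draw an arc $x\to z$ if there are $u,v\in\C$ with $x\in\{u,v\}$ and $(\beta(v),z,\alpha(u),\ldots,\alpha(u))\in\T$. Any two colors, equal or not, have at least $\delta|\C|$ common out-neighbors.

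Let $N^+(z)$ be the set of colors reached from $z$ by a walk of length exactly $j$, and let $N^-(z)$ be the set of colors from which $z$ is so reached. Repeatedly replacing pairs by common out-neighbors shows that
\begin{equation}\label{eq:common}
|N^+(c_1)\cap\cdots\cap N^+(c_{2^j})|\ge\delta|\C|\qquad\text{for all }c_1,\ldots,c_{2^j}\in\C.
\end{equation}
Suppose that there is no closed walk of length $2j$. Then $N^+(z)\cap N^-(z)=\varnothing$ for every $z$. The matrix with entries $\one_{N^+(z)}(c)-\one_{N^-(z)}(c)$ is skew-symmetric. By the minimax theorem, there is a probability measure $\mu$ on $\C$ with $\mu(N^-(z))\le\mu(N^+(z))$ for all $z$. Hence $\mu(N^-(z))\le1/2$. If the $c_i$ are chosen independently from $\mu$, the left side of~\eqref{eq:common} has expectation at most $2^{-2^j}|\C|$, a contradiction.

Map the colors $x_i$ to a closed walk of length $2j$, and map $u_i,v_i$ to witnesses of its arcs. Map the $\alpha$- and $\beta$-colors according to the fixed choices. Then (S1) and (S2) have admissible images.

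It remains to map each octagon; we omit the index $i$. If $x$ and $u$ have the same image, identify $o_1=o_3$, $o_4=o_8$ and $o_5=o_7$. The eight tuples coincide in pairs and form the path $o_2o_1o_4o_5o_6$. If $x$ and $v$ have the same image, identify $o_1=o_7$, $o_2=o_6$ and $o_3=o_5$, which leaves the path $o_8o_1o_2o_3o_4$. Either path can be colored one vertex at a time, because any $k-1$ prescribed coordinates have a completion.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:gap}(ii)]
The lower bound follows from Theorem~\ref{thm:yang}, since there $q\le t^{M+1}$.

For the upper bound, apply Lemma~\ref{lem:realize} to $\Ss_j$ in uniformity $t+1\ge3$. We obtain a $(t+1)$-graph with $O(j)$ edges. By Lemma~\ref{lem:notlayerable} it is not $t$-layered, and by Lemma~\ref{lem:maps} it has $\pi_t^{\ext}\le2^{-2^j}$. Lemma~\ref{lem:suspend} gives a $k$-graph with $O(j)$ facets and the same two properties. Take $j$ to be a small constant multiple of $M$.
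\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} reduces every upper bound on $\pi_t^{\uni}$ to a statement about finite palettes. For example, a $3$-graph has cherry Tur\'an density at most $d$ if and only if it admits every palette with $\delta_2>d$.

Theorem~\ref{thm:gap} determines $\log(1/\gamma_{k,1}(M))$ and, for $t\ge2$, $\log\log(1/\gamma_{k,t}(M))$ up to constant factors. We have not determined the constants, and we do not know whether these quantities divided by $M$ converge.

\end{document}
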